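\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\Minf}{M_\infty}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
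\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Comparison maps for algebraic kk-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a commutative unital ring. The algebraic $kk$-groups $kk_*(A,B)$ of two $\ell$-algebras map to the groups of module homomorphisms between the homotopy $K$-theory spectra of $A$ and $B$. Corti\~nas and Thom raised the problem of deciding when this map is bijective. We prove that it is bijective for all $A$ if and only if $B$ is zero in $kk$. On the other hand, once the cardinality of $A$ is bounded, it can always be made bijective without changing the homotopy $K$-theory of $B$. This gives a criterion for bijectivity for all $B$. We also prove that Karoubi's conjecture has no bivariant extension: if $A$ is an infinite dimensional separable commutative $C^*$-algebra, then every group $kk_n(A,\cK)$ has cardinality $2^{2^{\aleph_0}}$.
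\end{abstract}

\maketitle

\section{Introduction}

Kasparov's groups $KK(A,B)$ \cite{kas} are usually computed through the universal coefficient theorem of Rosenberg and Schochet \cite{rs}, which expresses them in terms of the $K$-theory of $A$ and $B$. Skandalis showed in \cite{ska} that this theorem fails for some separable $C^*$-algebras. He also showed that it holds for a given $A$ and all $B$ exactly when $KK_*(A,Z)=0$ for every $Z$ with trivial $K$-theory.

For algebras over a commutative ring $\ell$, the role of $KK$ is played by the triangulated category $kk$ of Corti\~nas and Thom \cite{ct}, and that of topological $K$-theory by Weibel's homotopy $K$-theory \cite{wei}. The spectrum $\bKH(A)$ of an algebra is a module over $\bKH(\ell)$. Writing $\KH_*(A,B)$ for the graded group of homotopy classes of module maps $\bKH(A)\to\bKH(B)$, one has a comparison map
\begin{equation}\label{eq:chi}
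\chi_{A,B}:kk_*(A,B)\to \KH_*(A,B).
\end{equation}
Its bijectivity is the algebraic form of the universal coefficient theorem. The main theorem of \cite{ct} says that $\chi_{\ell,B}$ is bijective, and the same then holds for every $A$ in the triangulated subcategory generated by $\ell$. A universal coefficient theorem for Leavitt path algebras was obtained by Corti\~nas and Montero in \cite{cm}.

In the introduction to \cite{ct}, Corti\~nas and Thom pose the problem of determining for which $A$ and $B$ the map \eqref{eq:chi} is an isomorphism, and point out that it is difficult already for $\ell=\Z$. We solve the two uniform versions of this problem, in which one variable is fixed and the other is arbitrary. Call a homomorphism a \emph{$\KH$-equivalence} if it induces an isomorphism on $\KH_*$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro1}
Let $\ell$ be a commutative unital ring.
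\begin{enumerate}
\item Let $B$ be an algebra. Then $\chi_{A,B}$ is bijective for every $A$ if and only if $B$ is zero in $kk$.
\item Let $B$ be an algebra and let $\kappa$ be a cardinal. There is a $\KH$-equivalence $B\to B'$ such that $\chi_{A,B'}$ is bijective for every $A$ of cardinality at most $\kappa$.
\item Let $A$ be an algebra. Then $\chi_{A,B}$ is bijective for every $B$ if and only if $kk_*(A,Z)=0$ for every algebra $Z$ with $\KH_*(Z)=0$.
\end{enumerate}
\end{thm}

Part (2) shows that no set of test algebras $A$ suffices in part (1). Part (3) is the counterpart of the criterion of Skandalis. Like the latter, it is not an explicit list of algebras, and we do not classify the individual pairs $(A,B)$.

Part (1) rests on a bound for the amount of $A$ that a $kk$-class can see: once nilpotent ideals are made invisible, every class in $kk_*(A,B)$ factors through a quotient of $A$ whose size is bounded in terms of $B$ and $\ell$ (Proposition \ref{prop:small}). In particular, $kk$ is not stable under matrices of arbitrary size (Corollary \ref{coro:morita}). Part (2) is proved by attaching cones transfinitely, as in E.~H.~Brown's representability theorem \cite{ebrown}. The colimits have to be formed in the category of algebras, so each cone must be realized by a homomorphism. This is done in Lemma \ref{lem:cone}, using the theorem of Ellis and Rodr\'iguez Cirone \cite{erc} that $kk$ is the homotopy category of a category of fibrant objects.

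For $\ell=\bbC$ there is a second comparison map that is bijective when the first variable is $\ell$. Let $\cK$ be the algebra of compact operators. By theorems of Higson \cite{hig87, hig88}, any two separable $C^*$-algebras give rise to a map
\begin{equation}\label{eq:gamma}
\gamma_{A,B}:KK_*(A,B)\to kk_*(A,B\otimes\cK),
\end{equation}
whose target depends only on the underlying complex algebras of $A$ and $B\otimes\cK$. The bijectivity of $\gamma_{\bbC,B}$ is the $\KH$-version of Karoubi's conjecture \cite{kar}; see \cite{sw} and \cite{ros}. It is natural to ask whether $\gamma_{A,B}$ is still bijective when $A$ is commutative, in which case its source is computed by \cite{rs}. We have no reference for this question as a formal conjecture. The answer is negative for every such $A$ of infinite dimension. Put $\fc=2^{\aleph_0}$.

\begin{thm}[Theorem \ref{thm:karoubi}]\label{thm:intro2}
Let $A$ and $B$ be separable $C^*$-algebras. Suppose that $A$ has infinitely many characters and that no positive integer annihilates $K_0(B)\oplus K_1(B)$. Then $kk_n(A,B\otimes\cK)$ has cardinality $2^\fc$ for every $n\in\Z$. In particular, $\gamma_{A,B}$ is not surjective in any degree.
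\end{thm}

The extra classes come from residues of Puiseux series, which we express through almost commuting operators following Tate \cite{tate}. We do not know what happens when $K_*(B)$ has finite exponent.

A different approach to universal coefficients is to enlarge the bivariant theory so that it has colimits. Datta and Mukherjee \cite{dm} do this for bornological algebras and prove a universal coefficient theorem for the resulting bootstrap class. The realization of objects and morphisms of a universal theory by actual categories or algebras is studied in \cite{rsw} for localizing motives and in \cite{bd} for $KK$- and $E$-theory. Our results concern the original category $kk$, without any enlargement.

\section{Preliminaries}

Let $\ell$ be a commutative unital ring. By an \emph{algebra} we mean an associative $\ell$-algebra, possibly without unit, and we write $\Alg$ for the category they form. The cardinality of a set $X$ is denoted by $|X|$. Infinite matrices are indexed by $\N=\{0,1,\dots\}$ unless otherwise stated.

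\subsection{Algebraic \texorpdfstring{$kk$}{kk}-theory}\label{sec:kk}

An \emph{extension} is a short exact sequence of algebras $I\to E\to A$ with an $\ell$-linear splitting. By \cite[Theorem 6.6.2]{ct}, there is a triangulated category $kk$, with desuspension $\Omega$, and a functor $j:\Alg\to kk$ that is universal for the following properties. It inverts the inclusions $A\to A[t]$ and $A\to\Minf A$, and it assigns to each extension a distinguished triangle
\[\Omega j(A)\overset{\partial}{\to} j(I)\to j(E)\to j(A),\]
naturally with respect to morphisms of extensions. Every object of $kk$ is of the form $j(A)$. We put $kk_n(A,B)=kk(j(A),\Omega^nj(B))$. A homomorphism inverted by $j$ is a \emph{$kk$-equivalence}.

Karoubi's cone $\Gamma$ is a ring of integer matrices with finitely many nonzero entries in each row and column. It contains the ring $\Minf$ of finite matrices as an ideal, with quotient $\Sigma$. Tensoring with $A$ gives an extension $\Minf A\to\Gamma A\to\Sigma A$ with $j(\Gamma A)=0$, and hence a natural isomorphism $\Omega j(\Sigma A)\cong j(A)$. Moreover, $\Omega j(A)\cong j((t^2-t)A[t])$. See \cite[Sections 4.7, 6.3 and 6.4]{ct}. Thus, for every $n\in\Z$,
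\begin{equation}\label{eq:shift}
\Omega^nj(A)\cong j(A_n)\quad\text{for an algebra $A_n$ with } |A_n|\leq\max(|A|,\fc).
\end{equation}

We need two facts from the construction of $kk$. Let $JA\to TA\to A$ be the extension given by the tensor algebra. The first fact is that
\begin{equation}\label{eq:colim}
kk(A,B)=\colim_{v,p,r}\,[J^vA,\ M_p\Minf B^{S^v}_r].
\end{equation}
Here the indices run over a countable directed set, the brackets denote polynomial homotopy classes of homomorphisms, and $B^{S^v}_r$ is the tensor product of $B$ with a countable ring; see \cite[Section 6.1]{ct}. The second fact is that, if $x\in kk(A,B)$ is represented by $f:J^vA\to C=M_p\Minf B^{S^v}_r$, then
\begin{equation}\label{eq:represent}
\Omega^vx=c\circ j(f)\circ\partial_{J^{v-1}A}\circ\Omega\partial_{J^{v-2}A}\circ\dots\circ\Omega^{v-1}\partial_A
\end{equation}
for an isomorphism $c:j(C)\to\Omega^vj(B)$, where $\partial_D:\Omega j(D)\to j(JD)$ is the connecting morphism. See \cite[Sections 6.3 and 6.6]{ct} and \cite[Appendix A]{erc}.

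The construction of \cite{ct} also applies when every short exact sequence of algebras is declared to be an extension. We write $j':\Alg\to kk'$ for the resulting theory. The universal property of $j$ provides a triangulated functor $kk\to kk'$ that sends $j$ to $j'$ and respects connecting morphisms.

\subsection{Fractions}\label{sec:fractions}

\begin{thm}[{\cite[Sections 3 and 4]{erc}}]\label{thm:erc}
The $kk$-equivalences and the $\ell$-linearly split surjections are the weak equivalences and the fibrations of a category of fibrant objects structure on $\Alg$. The functor $j$ is the localization at the weak equivalences.
\end{thm}

By the calculus of fractions and the factorization lemma of K.~S.~Brown \cite{kbrown}, every $x\in kk(A,B)$ can therefore be written as
\begin{equation}\label{eq:fraction}
x=j(p)\circ j(s)^{-1},\qquad A\overset{s}{\leftarrow}E\overset{p}{\to}B,
\end{equation}
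where $s$ is a $kk$-equivalence and $p$ is a linearly split surjection.

For an algebra $D$, the functor $-\otimes D$ descends to a triangulated endofunctor of $kk$ that respects connecting morphisms, by the universal property. If $f:D\to D'$ is a homomorphism and $x\in kk_n(A,B)$, then
\begin{equation}\label{eq:natural}
j(\id_B\otimes f)\circ(x\otimes D)=(x\otimes D')\circ j(\id_A\otimes f).
\end{equation}
Indeed, this is clear when $x$ comes from a homomorphism, and the general case follows from \eqref{eq:fraction}.

\subsection{Homotopy \texorpdfstring{$K$}{K}-theory}\label{sec:KH}

Let $\Mod$ be the stable $\infty$-category of $\bKH(\ell)$-modules, and write $[M,N]$ for the morphisms in $\ho(\Mod)$. The functor $\bKH:\Alg\to\Mod$ is homotopy invariant and matrix stable, sends all short exact sequences to fibre sequences, and commutes with filtered colimits \cite{wei}. It therefore induces triangulated functors
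\[kk\to kk'\to\ho(\Mod).\]
We denote the composite again by $\bKH$. Its effect on morphisms is the map
\[\chi_{A,B}:kk_n(A,B)\to\KH_n(A,B):=[\bKH(A),\Omega^n\bKH(B)].\]
By \cite[Theorem 8.2.1]{ct}, $\chi_{\ell,B}$ is bijective. We use it to identify $kk_n(\ell,B)$ with $\KH_n(B)$.

\subsection{Stable \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:stable}

In this subsection $\ell=\bbC$. For a $C^*$-algebra $B$, we write $B\otimes\cK$ for the $C^*$-tensor product and $K_*(B)$ for topological $K$-theory. Tensor products not involving $\cK$ are always algebraic. Put
\[\Phi(B)=j(B\otimes\cK).\]
The functor $\Phi$ sends short exact sequences of $C^*$-algebras to distinguished triangles. It inverts the corner inclusion $B\to B\otimes\cK$, since after tensoring with $\cK$ this inclusion becomes isomorphic to $B\otimes\cK\to M_2(B\otimes\cK)$.

Higson proved that a split exact and stable functor from $C^*$-algebras to abelian groups is homotopy invariant \cite{hig88}. By the Yoneda lemma, $\Phi$ is homotopy invariant. The universal property of $KK$ \cite{hig87} then extends $\Phi$ to an additive functor $\Phi:KK\to kk$. The cone extension gives $\Phi(SB)\cong\Omega\Phi(B)$, where $S$ is the $C^*$-suspension, and Bott periodicity gives
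\begin{equation}\label{eq:bott}
\Omega^2\Phi(B)\cong\Phi(B).
\end{equation}
The map \eqref{eq:gamma} is obtained by applying $\Phi$ to $KK_n(A,B)=KK(A,S^nB)$ and restricting along $A\to A\otimes\cK$.

Stable $C^*$-algebras are $K_0$-regular \cite[Theorem 3.4]{ros}, so that the canonical map $K_0(B)\to\KH_0(B\otimes\cK)$ is an isomorphism. It is natural for $*$-homomorphisms, and hence for all morphisms of $KK$. In particular, $\gamma_{\bbC,B}$ is bijective.

\section{Small quotients and \texorpdfstring{$kk$}{kk}-classes}\label{sec:small}

In this section we show that a $kk$-class with a fixed target only sees a quotient of bounded size of its source. Fix an infinite cardinal $\lambda_0\geq|\ell|$, and put $\lambda_{n+1}=2^{\lambda_n}$ and $\lambda_\omega=\sup_n\lambda_n$. Call a set or an algebra \emph{small} if its cardinality is less than $\lambda_\omega$. The set of maps between two small sets is small.

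\begin{defi}
A morphism $x:\Omega^nj'(A)\to X$ in $kk'$ is \emph{residual} if it factors through $\Omega^nj'(q)$ for some surjection $q$ from $A$ onto a small algebra.
\end{defi}

\begin{lem}\label{lem:nil}
The functor $j'$ inverts every surjection with nilpotent kernel.
\end{lem}
\begin{proof}
Such a surjection is a finite composite of surjections with square-zero kernel. If $N^2=0$, then $a\mapsto at$ is a homomorphism $N\to N[t]$ and gives a homotopy between $0$ and $\id_N$. Hence $j'(N)=0$, and excision applies.
\end{proof}

\begin{lem}\label{lem:residual}
Let $I\to E\to A$ be a short exact sequence of algebras, with connecting morphism $\partial$ in $kk'$. If $x:\Omega^nj'(I)\to X$ is residual, then so is $x\circ\Omega^n\partial:\Omega^{n+1}j'(A)\to X$.
\end{lem}
\begin{proof}
Let $N$ be an ideal of $I$ such that $I/N$ is small and $x$ factors through $I/N$. Note that $N$ need not be an ideal of $E$. Put
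\[Z=\{e\in E: IeI\subseteq N\}.\]
Since $I$ is an ideal of $E$, so is $Z$. For $e\in E$ and $a,b\in I$, the class of $aeb$ in $I/N$ depends only on the classes of $a$ and $b$, because $eb$ and $ae$ belong to $I$. Thus $E/Z$ injects into the set of maps $I/N\times I/N\to I/N$, and $E/Z$ is small.

Let $N'=Z\cap I$. We have $N\subseteq N'$ and $(N')^3\subseteq IN'I\subseteq N$. By Lemma \ref{lem:nil}, the map $I/N\to I/N'$ is invertible in $kk'$. Hence $x=x'\circ\Omega^nj'(\pi)$ for some $x'$, where $\pi:I\to I/N'$ is the projection. Consider the following morphism of short exact sequences:
\[\xymatrix{I\ar[d]_-{\pi}\ar[r] & E\ar[d]\ar[r] & A\ar[d]^-{q}\\
I/N'\ar[r] & E/Z\ar[r] & E/(I+Z)}\]
If $\bar\partial$ is the connecting morphism of the bottom row, then
\[x\circ\Omega^n\partial=x'\circ\Omega^n\bar\partial\circ\Omega^{n+1}j'(q).\]
The target of $q$ is a quotient of $E/Z$, so it is small.
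\end{proof}

\begin{prop}\label{prop:small}
Let $A$ be an algebra, let $B$ be a small algebra and let $x\in kk_n(A,B)$. Then the image of $x$ in $kk'$ is residual. In particular, $\chi_{A,B}(x)$ factors through $\bKH(q)$ for some surjection $q$ from $A$ onto a small algebra.
\end{prop}
\begin{proof}
By \eqref{eq:shift} we may assume that $n=0$. Write $\Omega^vx$ as in \eqref{eq:represent} and pass to $kk'$. The algebra $C$ is small and $f$ factors through its image, so $c\circ j'(f)$ is residual. Applying Lemma \ref{lem:residual} $v$ times, we find that the image of $\Omega^vx$ is residual. Since $\Omega$ is an equivalence, so is the image of $x$. The last assertion follows because $\bKH$ factors through $kk'$.
\end{proof}

For a set $X$, let $\ell^{(X)}$ be the algebra of finitely supported functions $X\to\ell$, and let $M_X\ell$ be the algebra of finitely supported $X\times X$ matrices.

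\begin{coro}\label{coro:notonto}
Let $B$ be a small algebra with $\KH_n(B)\neq0$, and let $|X|\geq\lambda_\omega$. Then $\chi_{\ell^{(X)},B}$ is not surjective in degree $n$.
\end{coro}
\begin{proof}
Let $e_i$, for $i\in X$, be the standard idempotents of $\ell^{(X)}$. They identify $\bKH(\ell^{(X)})$ with $\bigoplus_X\bKH(\ell)$, so that
\[\KH_n(\ell^{(X)},B)\cong\textstyle\prod_X\KH_n(B).\]
If $q$ is a surjection from $\ell^{(X)}$ onto a small algebra, then $q(e_i)=q(e_k)$ for some $i\neq k$, and hence $q(e_i)=q(e_ie_k)=0$. By Proposition \ref{prop:small}, every family in the image of $\chi_{\ell^{(X)},B}$ has a vanishing coordinate. A nonzero constant family is therefore not in the image.
\end{proof}

\begin{coro}\label{coro:morita}
If $\ell\neq0$ and $|X|\geq\lambda_\omega$, then a corner inclusion $\ell\to M_X\ell$ is a $\KH$-equivalence but not a $kk$-equivalence.
\end{coro}
\begin{proof}
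The first assertion follows from matrix stability and continuity of $\bKH$. As in the previous proof, a small quotient of $M_X\ell$ kills a diagonal matrix unit, so it is zero. By Proposition \ref{prop:small}, every element of $kk(M_X\ell,\ell)$ acts as zero on $\KH_0$. But $\KH_0(\ell)\neq0$, since $\ell$ maps unitally to a field.
\end{proof}

\section{The universal coefficient problem}

We now construct algebras that satisfy the universal coefficient theorem against all algebras of bounded size, and prove Theorem \ref{thm:intro1}.

\subsection{Cones as homomorphisms}

\begin{lem}\label{lem:cone}
Let $x\in kk(A,B)$. There is a homomorphism $g:B\to B_1$ such that
\[j(A)\overset{x}{\longrightarrow}j(B)\overset{j(g)}{\longrightarrow}j(B_1)\]
is part of a distinguished triangle.
\end{lem}
\begin{proof}
By \eqref{eq:fraction} we may assume that $x=j(p)$ for a linearly split surjection $p:E\to B$. Let $I$ be its kernel. Then $\Minf I$ is an ideal of $\Gamma E$. It is also an $\ell$-linear direct summand, since both inclusions $\Minf I\subseteq\Minf E\subseteq\Gamma E$ split. Put $B_1=\Gamma E/\Minf I$. The corner inclusion induces a morphism of extensions:
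\[\xymatrix{I\ar[d]_-{\iota}\ar[r] & E\ar[d]\ar[r]^-{p} & B\ar[d]^-{g}\\
\Minf I\ar[r] & \Gamma E\ar[r] & B_1}\]
Let $\partial$ and $\partial_1$ be the connecting morphisms of the two rows. We have $\partial_1\circ\Omega j(g)=j(\iota)\circ\partial$. Here $j(\iota)$ is invertible by matrix stability, and $\partial_1$ is invertible because $j(\Gamma E)=0$. Thus $j(g)$ agrees with $\Omega^{-1}\partial$ up to an isomorphism of the targets. Rotating the triangle of the top row gives the result.
\end{proof}

\subsection{Algebras over a module}

Fix $M\in\Mod$ and let
\[\cP=\Alg\times_{\Mod}\Mod_{/M}.\]
An object of this $\infty$-category is a pair $(B,\phi)$ consisting of an algebra and a module map $\phi:\bKH(B)\to M$. A morphism $(B,\phi)\to(B_1,\phi_1)$ consists of a homomorphism $g:B\to B_1$ and a homotopy $\phi_1\circ\bKH(g)\simeq\phi$. For every algebra $A$, a pair $(B,\phi)$ defines a group homomorphism
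\[\chi^\phi_A:kk(A,B)\to[\bKH(A),M],\qquad x\mapsto\phi\circ\bKH(x).\]
These maps are compatible with the morphisms of $\cP$.

The projection $\cP\to\Alg$ is the right fibration classified by $\mathrm{Map}(\bKH(-),M)$. This functor sends filtered colimits to limits. Consequently, a chain $(B_\alpha,\phi_\alpha)$ in $\cP$ indexed by a limit ordinal extends to a cocone whose vertex has underlying algebra $\colim_\alpha B_\alpha$. We use this extension at the limit steps of the recursions below.

\begin{lem}\label{lem:step}
Let $(B,\phi)\in\cP$ and let $A$ be an algebra.
\begin{enumerate}
\item For every $\psi\in[\bKH(A),M]$ there is a morphism $(B,\phi)\to(B_1,\phi_1)$ such that $\psi$ lies in the image of $\chi^{\phi_1}_A$.
\item For every $x\in\ker\chi^\phi_A$ there is a morphism $(B,\phi)\to(B_1,\phi_1)$ that sends $x$ to zero in $kk(A,B_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $B_1=B\times A$. Then $\bKH(B_1)\simeq\bKH(B)\oplus\bKH(A)$, and we put $\phi_1=(\phi,\psi)$. The class of the inclusion $A\to B_1$ is sent to $\psi$.

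For (2), let $g:B\to B_1$ be as in Lemma \ref{lem:cone}. Then $j(g)\circ x=0$, and $\bKH(g)$ is a cofibre of $\bKH(x)$. Since $\phi\circ\bKH(x)=0$, the map $\phi$ extends up to homotopy along $\bKH(g)$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\kappa\geq|\ell|$ be an infinite cardinal and let $|A|\leq\kappa$. Then $kk(A,-)$ commutes with colimits of chains of algebras indexed by the successor cardinal $\kappa^+$.
\end{lem}
\begin{proof}
Each $J^vA$ has cardinality at most $\kappa$, so it has a presentation with at most $\kappa$ generators and relations. As $\kappa^+$ is regular, $\hom_\Alg(J^vA,-)$ commutes with the colimits in question. So does tensoring with a fixed ring. A polynomial homotopy to an algebra $C$ is given by finitely many homomorphisms to $C[t]$. Hence each term of \eqref{eq:colim} commutes with these colimits, and so does $kk(A,-)$.
\end{proof}

\begin{prop}\label{prop:local}
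Let $(B,\phi)\in\cP$ and let $\kappa$ be a cardinal. There is a morphism $(B,\phi)\to(B',\phi')$ such that $\phi'$ is an equivalence and $\chi_{A,B'}$ is bijective whenever $|A|\leq\kappa$.
\end{prop}
\begin{proof}
We may enlarge $\kappa$ so that $\kappa\geq\max(|\ell|,\fc)$. Let $\cS$ be a set of representatives for the isomorphism classes of algebras of cardinality at most $\kappa$.

Given $(D,\delta)\in\cP$, well-order the set consisting of all elements of $[\bKH(A),M]$ and all elements of $\ker\chi^\delta_A$, for $A\in\cS$. Apply Lemma \ref{lem:step} to them one after the other, taking colimits at limit steps. This is possible because the image of an element of $\ker\chi_A^\delta$ lies in the corresponding kernel at each later step. We obtain a morphism $(D,\delta)\to(D^\sharp,\delta^\sharp)$ such that, for every $A\in\cS$,
\begin{enumerate}
\item[(a)] $\chi^{\delta^\sharp}_A$ is surjective, and
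\item[(b)] $\ker\chi^\delta_A$ maps to zero in $kk(A,D^\sharp)$.
\end{enumerate}
Starting from $(B,\phi)$, iterate the operation $\sharp$ to get a chain $(B_\alpha,\phi_\alpha)$ indexed by $\kappa^+$, and let $(B',\phi')$ be its colimit. Let $A\in\cS$. By (a), the map $\chi^{\phi'}_A$ is surjective. By Lemma \ref{lem:compact}, an element of its kernel comes from $\ker\chi^{\phi_\alpha}_A$ for some $\alpha$, so it is zero by (b). Thus $\chi^{\phi'}_A$ is bijective.

By \eqref{eq:shift}, all shifts of $j(A)$ are again represented in $\cS$. Therefore the composite
\[kk_n(A,B')\xrightarrow{\chi_{A,B'}}[\bKH(A),\Omega^n\bKH(B')]\xrightarrow{\phi'_*}[\bKH(A),\Omega^nM]\]
is bijective for all $n\in\Z$ and $A\in\cS$. For $A=\ell$ the first map is bijective, so $\phi'$ is an isomorphism on homotopy groups. The second map is then bijective for every $A$, and hence so is the first one for $A\in\cS$.
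\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\ell$ be a commutative unital ring.
\begin{enumerate}
\item\label{item:allA} Let $B$ be an algebra. Then $\chi_{A,B}$ is bijective for every $A$ if and only if $j(B)=0$.
\item\label{item:bounded} Let $B$ be an algebra and let $\kappa$ be a cardinal. There is a $\KH$-equivalence $B\to B'$ such that $\chi_{A,B'}$ is bijective whenever $|A|\leq\kappa$.
\item\label{item:allB} Let $A$ be an algebra. Then $\chi_{A,B}$ is bijective for every $B$ if and only if $kk_*(A,Z)=0$ for every algebra $Z$ with $\KH_*(Z)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
We start with \eqref{item:allA}. If $j(B)=0$, then the source and the target of $\chi_{A,B}$ vanish. Conversely, suppose that $\chi_{A,B}$ is bijective for every $A$. Choose $\lambda_0\geq|B|$ in Section \ref{sec:small}. By Corollary \ref{coro:notonto}, we have $\KH_*(B)=0$. Then the injectivity of $\chi_{B,B}$ gives $kk(B,B)=0$, that is, $j(B)=0$.

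For \eqref{item:bounded}, apply Proposition \ref{prop:local} with $M=\bKH(B)$ and $\phi=\id$. The resulting homomorphism $g:B\to B'$ satisfies $\phi'\circ\bKH(g)\simeq\id$, so it is a $\KH$-equivalence.

The condition in \eqref{item:allB} is necessary, because $\KH_*(A,Z)=0$ if $\KH_*(Z)=0$. Suppose that it holds, and let $B$ be an algebra. Choose $g:B\to B'$ as in \eqref{item:bounded} with $\kappa=|A|$. The cone of $j(g)$ is of the form $j(Z)$ with $\KH_*(Z)=0$. Both horizontal maps in the following commutative square are thus bijective:
\[\xymatrix{kk_*(A,B)\ar[r]^-{g_*}\ar[d]_-{\chi_{A,B}} & kk_*(A,B')\ar[d]^-{\chi_{A,B'}}\\
\KH_*(A,B)\ar[r]^-{g_*} & \KH_*(A,B')}\]
The right vertical map is bijective by the choice of $B'$, and hence so is the left one.
\end{proof}

\section{Comparison with Kasparov's \texorpdfstring{$KK$}{KK}-theory}

In this section $\ell=\bbC$, so that every short exact sequence is an extension. We use residues to construct $kk$-classes from fields of Puiseux series to a UHF algebra. We then map a $C^*$-algebra to these fields in many ways. We do not keep track of the signs arising from connecting morphisms, since we only need to know whether certain elements vanish.

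\subsection{Residues}

Let $C$ be a commutative unital algebra with multiplication $m:C\otimes C\to C$. A unit $u\in C$ has a class $[u]\in\KH_1(C)=kk_1(\bbC,C)$, coming from $K_1$. For $z\in\KH_n(C)$ put
\[\{u\}z=j(m)\circ([u]\otimes C)\circ z\in\KH_{n+1}(C).\]
We have $\{uv\}z=\{u\}z+\{v\}z$. By \eqref{eq:natural}, this operation is natural for unital homomorphisms of commutative algebras.

\begin{lem}[cf. \cite{tate}]\label{lem:res}
Let $R$ be a commutative unital algebra. There is a class $\res_R\in kk_{-1}(R((t)),R)$ such that
\[\res_R\circ(\{t^aw\}z)=\pm az\]
for all $a\in\Z$, $w\in R[[t]]^\times$ and $z\in\KH_n(R)$. On the left, $z$ is regarded as a class of $R((t))$.
\end{lem}
\begin{proof}
Let $\cF_R$ be the algebra of matrices over $R$ with only finitely many nonzero rows. It is an ideal in the algebra of column-finite matrices. For $f=\sum f_nt^n\in R((t))$, let $T(f)$ be the column-finite matrix $(f_{k-i})_{i,k\geq0}$. Then
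\[\bigl(T(fg)-T(f)T(g)\bigr)_{ik}=\sum_{m<0}f_{m-i}\,g_{k-m}.\]
This vanishes for all large $i$, and for all $i$ if $f\in R[[t]]$. Hence the pairs $(b,f)$ with $b-T(f)\in\cF_R$ form an algebra $\cT_R$, and we have an extension
\[\cF_R\to\cT_R\to R((t))\]
that is split by a homomorphism over $R[[t]]$. Let $\partial$ be its connecting class. By Lemma \ref{lem:rows}, the class of the corner inclusion $\iota:R\to\cF_R$ has a left inverse $r$ in $kk$. Put $\res_R=r\circ\partial$.

The element $\{w\}z$ comes from $R[[t]]$, so $\partial$ kills it. It remains to consider $\{t\}z$. The pairs $(b,f)\in\cT_\bbC$ with $f\in\bbC[t^{\pm1}]$ and $b-T(f)\in\Minf\bbC$ form the algebraic Toeplitz extension of $\bbC[t^{\pm1}]$. Let $\partial_0$ be its connecting class. We have $T(t)T(t^{-1})=1$ and $T(t^{-1})T(t)=1-e_{00}$. Since the map from $K$-theory to $\KH$ respects index maps, $\partial_0\circ[t]=\pm[e_{00}]$. The Toeplitz extension tensored with $R$ maps to the extension $\cT_R$, covering the multiplication $\mu:\bbC[t^{\pm1}]\otimes R\to R((t))$. Therefore
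\[\partial\circ(\{t\}z)=\partial\circ j(\mu)\circ([t]\otimes R)\circ z=\pm j(\iota)\circ z,\]
and we conclude by composing with $r$.
\end{proof}

Let $Q=M_2(\bbC)\otimes M_3(\bbC)\otimes\cdots$ be the algebraic infinite tensor product, and let $U$ be the $C^*$-completion of $Q\otimes Q$. This is a UHF algebra with $K_1(U)=0$ and $K_0(U)=\Q$, where $[1]$ corresponds to $1$.

For a field $k\supseteq\bbC$, let $P(k)=\bigcup_nk((t^{1/n!}))$ be the field of Puiseux series. Put $P_1=P(\bbC)$, with variable $t_1$, and $P_2=P(P_1)$, with variable $t_2$. Both are algebraically closed by the Newton--Puiseux theorem. Put
\[z_1=[1]\in\KH_0(P_1),\qquad z_2=\{t_1\}[1]\in\KH_1(P_2).\]

\begin{lem}\label{lem:puiseux}
For $r=1,2$ there is a class $\rho_r\in kk_{-r}(P_r,U\otimes\cK)$ such that
\[\rho_r\circ(\{t_r^aw\}z_r)=\pm a\in\Q=\KH_0(U\otimes\cK)\]
for all $a\in\Z$ and $w\in\bbC[[t_r]]^\times$.
\end{lem}
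\begin{proof}
Let $k\supseteq\bbC$ be a field and put $L_n=k((t^{1/n!}))$. The field $L_n$ has degree $n$ over $L_{n-1}$. The regular representation is thus a homomorphism $L_n\to L_{n-1}\otimes M_n(\bbC)$ that restricts to $f\mapsto f\otimes1$ on $L_{n-1}$. Composing these homomorphisms and passing to the union, we get
\[e:P(k)\to k((t))\otimes Q\]
with $e(f)=f\otimes1$ for $f\in k((t))$. Put
\[\rho(k)=(\res_k\otimes Q)\circ j(e)\in kk_{-1}(P(k),k\otimes Q).\]
By \eqref{eq:natural}, the restriction of $\rho(k)$ to $k((t))$ is $\res_k$ followed by the unital inclusion $k\to k\otimes Q$.

Let $\rho_1$ be $\rho(\bbC)$ followed by the inclusions $Q\to Q\otimes Q\to U\to U\otimes\cK$. Let $\rho_2$ be $(\rho(\bbC)\otimes Q)\circ\rho(P_1)$ followed by the last two of these inclusions. For $r=1$ the formula follows from Lemma \ref{lem:res} with $R=\bbC$. For $r=2$, Lemma \ref{lem:res} with $R=P_1$ shows that $\rho(P_1)$ sends $\{t_2^aw\}z_2$ to $\pm a$ times the image of $\{t_1\}[1]$ in $\KH_1(P_1\otimes Q)$. By \eqref{eq:natural} and the computation for $r=1$, the class $\rho(\bbC)\otimes Q$ sends that image to $\pm[1]$.
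\end{proof}

\subsection{Classes defined by valuations}

Passing from $C(X)$ to a field of series through a nonmaximal prime ideal is a familiar device in the theory of automatic continuity; see \cite{dw}. Here we choose the field embedding so that some exponentials acquire a nonzero valuation.

\begin{prop}\label{prop:theta}
Let $A$ be a separable unital $C^*$-algebra with infinitely many characters, and let $r\in\{1,2\}$. There is a set $I$ of cardinality $\fc$ and there are classes $\theta_Z\in kk_{-r}(A,U\otimes\cK)$, for $Z\subseteq I$, such that
\[(\theta_Z-\theta_{Z'})_*:\KH_r(A)\to\Q\]
is a split surjection whenever $Z\neq Z'$.
\end{prop}
\begin{proof}
The character space $X$ of $A$ is an infinite compact metrizable space, and $A\to C(X)$ is surjective. The distance to a nonisolated point is a function on $X$ with infinite range. Lift it to a self-adjoint element $h\in A$. Let $\bbC[\R]$ be the group algebra of the discrete group $\R$, with basis $(g^\lambda)_{\lambda\in\R}$, and define
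\[\eta:\bbC[\R]\to A,\qquad\eta(g^\lambda)=\exp(\lambda h).\]
A nonzero exponential polynomial has finitely many zeros in a compact interval, so the composite $\bbC[\R]\to C(X)$ is injective. Since $\bbC[\R]$ is a domain, there is a prime ideal $\mathfrak p$ of $C(X)$ that contains no nonzero element of $\bbC[\R]$. Let $L$ be the fraction field of $C(X)/\mathfrak p$. It contains $\bbC[\R]$ and has cardinality $\fc$.

Choose a $\Q$-basis $(\lambda_i)_{i\in\{0\}\sqcup I}$ of $\R$, so that $|I|=\fc$. The elements $x_i=g^{\lambda_i}\in L$ are algebraically independent over $\bbC$. Complete them to a transcendence basis of $L$ by adding elements $x_i$ with $i\in I'$, where $|I'|\leq\fc$. Choose $\Q$-linearly independent complex numbers $\mu_i$ for $i\in\{0\}\sqcup I\sqcup I'$, and put
\[w_i=\exp(\mu_it_r)\in\bbC[[t_r]]^\times.\]
Exponentials with distinct exponents are linearly independent over $\bbC(t_r)$, so the $w_i$ are algebraically independent over $\bbC(t_r)$. For $Z\subseteq I$ set
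\[\sigma_Z(x_i)=\begin{cases}t_rw_i & \text{if } i\in Z,\\ w_i & \text{if } i\in(I\setminus Z)\sqcup I',\end{cases}
\qquad
\sigma_Z(x_0)=\begin{cases}w_0 & \text{if } r=1,\\ t_1 & \text{if } r=2.\end{cases}\]
These elements of $P_r$ are algebraically independent over $\bbC$. For $r=2$ we use here that $t_1$ is transcendental over $\bbC((t_2))$, as one sees by comparing coefficients of powers of $t_2$. Since $P_r$ is algebraically closed, $\sigma_Z$ extends to a $\bbC$-algebra homomorphism $L\to P_r$. Let $\theta_Z$ be the restriction of $\rho_r$ along
\[A\to C(X)\to L\xrightarrow{\sigma_Z}P_r.\]

Put $y_1=[1]\in\KH_0(\bbC[\R])$ and $y_2=\{g^{\lambda_0}\}[1]\in\KH_1(\bbC[\R])$. Every $\sigma_Z$ sends $y_r$ to $z_r$. For $i\in I$ we have a group homomorphism
\[s_i:\Q\to\KH_r(A),\qquad s_i(q)=\eta_*(\{g^{q\lambda_i}\}y_r).\]
By Lemma \ref{lem:puiseux}, $\theta_Z\circ s_i(1)$ equals $\pm1$ if $i\in Z$ and $0$ otherwise. Let $Z\neq Z'$ and choose $i$ in exactly one of them. Then $(\theta_Z-\theta_{Z'})_*\circ s_i$ is an endomorphism of $\Q$ that sends $1$ to $\pm1$, so it equals $\pm\id$.
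\end{proof}

We will use the universal coefficient theorem \cite{rs} for the algebra $U$. For every separable $C^*$-algebra $B$, it gives an exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext(\Q,K_1(B))\to KK(U,B)\to\Hom(\Q,K_0(B))\to0.
\end{equation}

\begin{lem}\label{lem:inj}
Let $D$ be an algebra and let $\theta\in kk_{-r}(D,U\otimes\cK)$ be such that $\theta_*:\KH_r(D)\to\Q$ is a split surjection. Then for every separable $C^*$-algebra $B$ the map
\[KK(U,B)\to kk_{-r}(D,B\otimes\cK),\qquad y\mapsto\Phi(y)\circ\theta,\]
is injective.
\end{lem}
\begin{proof}
Suppose that $\Phi(y)\circ\theta=0$. By Cuntz's description of $KK$ \cite{cuntz}, the morphism $y$ is isomorphic to the class of a $*$-homomorphism $g:U'\to B'$ of separable $C^*$-algebras. Let $C$ be the mapping cone of $g$. Let $p\in KK(C,U)$ be the projection $C\to U'$ followed by the isomorphism $U'\cong U$, so that $y\circ p=0$. The mapping cylinder of $g$ is homotopy equivalent to $U'$ and is an extension of $B'$ by $C$. Hence
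\[\Phi(C)\xrightarrow{\Phi(p)}\Phi(U)\xrightarrow{\Phi(y)}\Phi(B)\]
is part of a distinguished triangle in $kk$. It follows that $\theta$ factors through $\Phi(p)$. Therefore $p_*:K_0(C)\to\Q$ has a section. By \eqref{eq:uct}, this section is induced by some $s\in KK(U,C)$. Since $K_1(U)=0$, the same sequence shows that $p\circ s=\id_U$. Thus $y=y\circ p\circ s=0$.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $G$ be a countable abelian group with $\Hom(\Q,G)=\Ext(\Q,G)=0$. Then some positive integer annihilates $G$.
\end{lem}
\begin{proof}
This is well known. The group $\Ext(\Q,G)$ is the $\lim^1$ of the tower
\[G\xleftarrow{2}G\xleftarrow{3}G\xleftarrow{4}\cdots.\]
A tower of countable abelian groups with vanishing $\lim^1$ satisfies the Mittag-Leffler condition \cite{gray}. Hence the subgroups $n!\,G$ stabilize, and their final value is divisible. A nonzero divisible group receives a nonzero homomorphism from $\Q$, so this value is zero.
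\end{proof}

\subsection{Main theorem of the section}

\begin{thm}\label{thm:karoubi}
Let $A$ and $B$ be separable $C^*$-algebras. Suppose that $A$ has infinitely many characters and that no positive integer annihilates $K_0(B)\oplus K_1(B)$. Then
\[|kk_n(A,B\otimes\cK)|=2^\fc\]
for every $n\in\Z$, and $\gamma_{A,B}$ is not surjective in any degree.
\end{thm}
\begin{proof}
The upper bound follows from \eqref{eq:shift} and \eqref{eq:colim}, since there are at most $2^\fc$ maps between two sets of cardinality at most $\fc$. Let $A^+$ be the unitalization of $A$. By split exactness,
\[kk_n(A^+,B\otimes\cK)\cong kk_n(A,B\otimes\cK)\oplus K_n(B),\]
and $K_n(B)$ is countable. It therefore suffices to prove the lower bound for unital $A$.

By Lemma \ref{lem:bounded} and \eqref{eq:uct}, there are $m\in\{0,1\}$ and a nonzero class $y\in KK(U,S^mB)$. Choose $r\in\{1,2\}$ with $n\equiv m-r$ modulo $2$. By \eqref{eq:bott},
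\[kk_{-r}(A,S^mB\otimes\cK)\cong kk_n(A,B\otimes\cK).\]
Let $\theta_Z$ be the classes of Proposition \ref{prop:theta}. By Lemma \ref{lem:inj}, we have $\Phi(y)\circ(\theta_Z-\theta_{Z'})\neq0$ for $Z\neq Z'$. Thus the classes $\Phi(y)\circ\theta_Z$ are $2^\fc$ distinct elements of the group on the left.

Finally, by \cite{cuntz}, each group $KK_n(A,B)$ is a set of homotopy classes of $*$-homomorphisms between two separable $C^*$-algebras. It has at most $\fc$ elements, so it cannot map onto $kk_n(A,B\otimes\cK)$.
\end{proof}

\begin{coro}
For a separable commutative $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is finite dimensional;
\item $\gamma_{A,B}$ is bijective for every separable $C^*$-algebra $B$;
\item $\gamma_{A,\bbC}$ is surjective in some degree.
\end{enumerate}
\end{coro}
\begin{proof}
If (1) holds, then $A\cong\bbC^m$, and (2) follows by additivity from the case $A=\bbC$. Clearly (2) implies (3). If $A$ is infinite dimensional, then it has infinitely many characters, and (3) fails by Theorem \ref{thm:karoubi}.
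\end{proof}

\begin{rem}
The algebra $C_0(0,1]$ is zero in $KK$, yet each group $kk_n(C_0(0,1],\cK)$ has $2^\fc$ elements. Our construction takes place in ZFC. It does not use discontinuous homomorphisms from $C[0,1]$ to Banach algebras, whose existence is independent of ZFC; see \cite{dw}.
\end{rem}

\appendix
\section{Matrices with finitely many nonzero rows}

Let $R$ be a unital complex algebra, and let $\cF_R$ be the algebra of matrices over $R$ with only finitely many nonzero rows. A row may have infinitely many nonzero entries. In view of Corollary \ref{coro:morita}, we cannot appeal to a general form of Morita invariance to compare $\cF_R$ with $R$, so we argue directly.

\begin{lem}\label{lem:rows}
Let $\iota:R\to\cF_R$ be given by $\iota(a)=ae_{00}$. Then $j(\iota)$ has a left inverse in $kk$.
\end{lem}
\begin{proof}
Let $X=\{(n,i)\in\N^2:i\leq n\}$. Let $\cB$ be the algebra of $X\times X$ matrices over $R$ with finitely many nonzero entries in each row and column, and let $M_XR$ be its ideal of finitely supported matrices. Define a linear map $\varphi:\Gamma\cF_R\to\cB$ by
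\[\varphi(s\otimes a)_{(n,i),(m,k)}=s_{nm}\,a_{ik}\qquad(s\in\Gamma,\ a\in\cF_R).\]
It takes values in $\cB$, and it sends $\Minf\cF_R$ into $M_XR$, because the first projection $X\to\N$ has finite fibres. The entry of
\[\varphi(ss'\otimes ab)-\varphi(s\otimes a)\varphi(s'\otimes b)\]
in position $((n,i),(p,l))$ is
\begin{equation}\label{eq:defect}
\sum_m s_{nm}\,s'_{mp}\sum_{k>m}a_{ik}\,b_{kl}.
\end{equation}
Since $b$ has finitely many nonzero rows, the inner sum vanishes for all $i$ and $l$ unless $m$ lies in a fixed finite set. For those $m$, there are only finitely many $n$ with $s_{nm}\neq0$ and only finitely many $p$ with $s'_{mp}\neq0$. Hence the matrix with entries \eqref{eq:defect} belongs to $M_XR$, and $\varphi$ induces a homomorphism
\[\bar\varphi:\Sigma\cF_R\to\cB/M_XR.\]

If $b$ is in the image of $\iota$, then \eqref{eq:defect} is zero. Thus $\varphi\circ\Gamma\iota$ is a homomorphism, and we have a morphism of extensions:
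\[\xymatrix{\Minf R\ar[d]_-{\nu}\ar[r] & \Gamma R\ar[d]^-{\varphi\circ\Gamma\iota}\ar[r] & \Sigma R\ar[d]^-{\bar\varphi\circ\Sigma\iota}\\
M_XR\ar[r] & \cB\ar[r] & \cB/M_XR}\]
Here $\nu$ is induced by the injection $\N\to X$, $n\mapsto(n,0)$. As $X$ is countably infinite, $j(\nu)$ is invertible by $\Minf$-stability. Let $\partial$ and $\partial_\cB$ be the connecting morphisms of the two rows. Then
\[\partial_\cB\circ\Omega j(\bar\varphi)\circ\Omega j(\Sigma\iota)=j(\nu)\circ\partial\]
is invertible, so $\Omega j(\Sigma\iota)$ has a left inverse. The natural isomorphism $\Omega j(\Sigma-)\cong j$ identifies $\Omega j(\Sigma\iota)$ with $j(\iota)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ebrown} E.~H.~Brown, \emph{Cohomology theories}, Ann. of Math. (2) \textbf{75} (1962), 467--484.

\bibitem{kbrown} K.~S.~Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

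\bibitem{bd} U.~Bunke and B.~Duenzinger, \emph{Products in $KK$- and $E$-theory}, arXiv:2609.04795.

\bibitem{cm} G.~Corti\~nas and D.~Montero, \emph{Algebraic bivariant $K$-theory and Leavitt path algebras}, J. Noncommut. Geom. \textbf{15} (2021), 113--146.

\bibitem{ct} G.~Corti\~nas and A.~Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. \textbf{610} (2007), 71--123; arXiv:math/0603531.

\bibitem{cuntz} J.~Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory \textbf{1} (1987), 31--51.

\bibitem{dw} H.~G.~Dales and W.~H.~Woodin, \emph{An introduction to independence for analysts}, London Math. Soc. Lecture Note Ser. 115, Cambridge University Press, 1987.

\bibitem{dm} A.~Datta and D.~Mukherjee, \emph{Bivariant $K$-theory for bornological algebras}, arXiv:2611.28329.

\bibitem{erc} E.~Ellis and E.~Rodr\'iguez Cirone, \emph{Homotopy structures realizing algebraic $kk$-theory}, Orbita Math. \textbf{2} (2025), 149--189; arXiv:2412.19936.

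\bibitem{gray} B.~I.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), 241--243.

\bibitem{hig87} N.~Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math. \textbf{126} (1987), 253--276.

\bibitem{hig88} N.~Higson, \emph{Algebraic $K$-theory of stable $C^*$-algebras}, Adv. Math. \textbf{67} (1988), 1--140.

\bibitem{kar} M.~Karoubi, \emph{$K$-th\'eorie alg\'ebrique de certaines alg\`ebres d'op\'erateurs}, in: Alg\`ebres d'op\'erateurs, Lecture Notes in Math. 725, Springer, 1979, 254--290.

\bibitem{kas} G.~G.~Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem{rsw} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every motive is the motive of a stable $\infty$-category}, preprint, 2025.

\bibitem{ros} J.~Rosenberg, \emph{The algebraic $K$-theory of operator algebras}, $K$-Theory \textbf{12} (1997), 75--99.

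\bibitem{rs} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{ska} G.~Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J.~Cuntz)}, $K$-Theory \textbf{1} (1988), 549--573.

\bibitem{sw} A.~A.~Suslin and M.~Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann. of Math. (2) \textbf{136} (1992), 51--122.

\bibitem{tate} J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem{wei} C.~A.~Weibel, \emph{Homotopy algebraic $K$-theory}, in: Algebraic $K$-theory and algebraic number theory, Contemp. Math. 83, Amer. Math. Soc., 1989, 461--488.

\end{thebibliography}

\end{document}
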